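\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Santal\'o inequality for Gaussian and $\alpha$-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which Gaussian measures the Blaschke--Santal\'o inequality holds for all sets, with no symmetry or centering: in dimension $n\ge2$ this happens exactly when the variance is at most $2/(n+1)$. The proof extends from the Gaussian to a family of $\alpha$-concave functions, and gives the sharp threshold for $-\frac2{n+1}\le\alpha\le0$. We then turn to symmetric bodies, and extend the inequality from even log-concave densities to even $\alpha$-concave densities with $\alpha\ge-\frac1{n+1}$. Differentiating twice, we obtain Poincar\'e type inequalities on the sphere.
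\end{abstract}

\maketitle

\section{Polarity and $\alpha$-concave measures}

One of the basic operations of convex geometry is polarity. The polar of a set $A\subseteq\R^n$ is
\[
A^\circ=\{y\in\R^n:\ \ip xy\le1\text{ for all }x\in A\}.
\]
The Blaschke--Santal\'o inequality says that $|K||K^\circ|\le|B|^2$ for every symmetric convex body $K$, where $B$ is the Euclidean unit ball. We assume throughout that $n\ge2$, and ask what happens when volume is replaced by another measure:
\begin{equation}\label{eq:S}
\mu(A)\,\mu(A^\circ)\le\mu(B)^2 .
\end{equation}

Cordero-Erausquin \cite{CE} noticed that \eqref{eq:S} holds for the Gaussian measure and symmetric convex bodies, and asked about other even log-concave measures. Partial answers appear in the works of Klartag \cite{Kl}, Fradelizi and Meyer \cite{FM}, and Milman and Yehudayoff \cite{MY}. The full answer was recently given by Rotem \cite{R26}:

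\begin{thm*}
If $\mu$ is even and log-concave, then \eqref{eq:S} holds for every symmetric convex body.
\end{thm*}

We will examine two of the hypotheses here, starting with the symmetry of the set. For the Lebesgue measure it cannot simply be dropped, since $|A^\circ|$ may then be infinite. For a finite measure the situation is less clear. Let $\gamma_\sigma$ be the centered Gaussian measure with covariance $\sigma^2I$. Artstein-Avidan, Fradelizi and Wyczesany \cite{AFW} found that the answer depends on $\sigma$:

\begin{thm*}
For $\mu=\gamma_\sigma$, inequality \eqref{eq:S} holds for all measurable sets if $\sigma^2\le\frac1n$, and fails for some set if $\sigma^2>\frac2{n+1}$.
\end{thm*}

They close the gap for $n=2$, which leaves the range $\frac1n<\sigma^2\le\frac2{n+1}$ for $n\ge3$. We settle it, and state the result in the setting of Rotem's earlier paper \cite{R13}. There the Gaussian is viewed as one member of a family of $\alpha$-concave functions, these functions are handled through their convex bases, and geometric inequalities are differentiated twice at their extremizers.

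\begin{defn}
Fix $-\infty<\alpha<0$ and write $\beta=-\frac1\alpha$. An upper semicontinuous function $f:\R^n\to[0,\infty)$ is \emph{$\alpha$-concave} if $f=(1+\varphi/\beta)^{-\beta}$ for a convex function $\varphi:\R^n\to(-\beta,\infty]$, called the \emph{convex base} of $f$. For $\alpha=0$ we read this as $f=e^{-\varphi}$. The function with base $|x|^2/2$ is denoted by $G_\alpha$, and $\mu_{\alpha,\sigma}$ is the measure with density $G_\alpha(x/\sigma)$.
\end{defn}

These classes grow as $\alpha$ decreases, and $\mu_{0,\sigma}$ is a multiple of $\gamma_\sigma$. One member of the family has more symmetry than the others.

\begin{example}
Take $\alpha=-\frac2{n+1}$ and $\sigma^2=\frac1{n+1}$. The density is then $(1+|x|^2)^{-(n+1)/2}$, which is the uniform measure on a hemisphere seen in central projection. In this case \eqref{eq:S} holds for all sets, by the spherical Santal\'o inequality of Gao, Hug and Schneider \cite{GHS}. Rotations of the sphere are generated by the vector fields $e+\ip xee'$ with $e'=x$, that is, by $e+\ip xex$. These fields preserve the measure, and they preserve polarity if $A$ and $A^\circ$ are moved in opposite directions.
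\end{example}

The Gaussian has no such symmetry, but we will see that a one-sided substitute is enough. Our main result is the following.

\begin{thm}\label{thm:main}
Fix $-\frac2{n+1}\le\alpha\le0$. The measure $\mu_{\alpha,\sigma}$ satisfies \eqref{eq:S} for all measurable sets $A$ if and only if
\[
\sigma^2\le\frac2{n+1}+\frac\alpha2 .
\]
In particular, $\gamma_\sigma(A)\gamma_\sigma(A^\circ)\le\gamma_\sigma(B)^2$ whenever $\sigma^2\le\frac2{n+1}$. In this Gaussian inequality, equality forces $A^{\circ\circ}=B$.
\end{thm}

Necessity comes from a second variation, and is proved in section \ref{sec:poincare}. Sufficiency follows from a general criterion:

\begin{thm}\label{thm:crit}
Let $\mu$ have density $e^{-v(|x|^2)}$, where $v$ is smooth on $[0,\infty)$, $\inf v'>0$, and $tv'(t)$ is strictly increasing. Assume there is a convex function $\Psi:[0,\infty)\to(0,\infty)$, with locally Lipschitz derivative, such that:
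\begin{enumerate}
\item $\Psi(t)=t\Psi(1/t)$ for all $t>0$.
\item $v'\ge\frac{n+1}2\cdot\frac{\Psi'}\Psi$.
\item Either $\Psi$ is strictly convex, or (2) is strict everywhere.
\end{enumerate}
Then \eqref{eq:S} holds for every measurable $A$, and equality forces $A^{\circ\circ}=B$.
\end{thm}

\begin{proof}[Proof of the reduction]
For $\alpha<0$ put $k=\frac{2\beta}{n+1}\ge1$, $a=2k-1$ and $\Phi(t)=(1+t/a)^k$. For $\alpha=0$ put $\Phi(t)=e^{t/2}$. At the critical value of $\sigma$ the density of $\mu_{\alpha,\sigma}$ is $\Phi(|x|^2)^{-(n+1)/2}$. In general $v'(t)=(2\sigma^2-\alpha t)^{-1}$, which grows as $\sigma$ decreases. Hence $v'\ge\frac{n+1}2\Phi'/\Phi$ in the whole range.

Define $\Psi(t)=\Phi(t)$ for $t\le1$ and $\Psi(t)=t\Phi(1/t)$ for $t\ge1$. Both pieces are convex, and their derivatives match at $1$ because $\Phi'(1)=\Phi(1)/2$. To verify (2) it remains to show that $\Psi'/\Psi\le\Phi'/\Phi$ for $t\ge1$. In terms of $E(t)=t\Phi'(t)/\Phi(t)$ this means $E(t)+E(1/t)\ge1$. For $\alpha=0$ we have $E(t)=t/2$, and for $\alpha<0$
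\[
E(t)+E(1/t)-1=\frac{a(k-1)(t-1)^2}{(a+t)(at+1)}\ge0 .
\]
If $\alpha=0$ then $\Psi$ is strictly convex, and Theorem \ref{thm:crit} applies directly. If $\alpha<0$ we apply it to $v(t)+\eta t$ and let $\eta\to0^+$.
\end{proof}

The second hypothesis we examine is log-concavity. Without it, \eqref{eq:S} was proved for symmetric bodies for special families of measures, such as the one in \cite{Kl} and the rotation invariant ones in \cite{FM}. We prove:

\begin{thm}\label{thm:even}
Let $\mu$ have an even $\alpha$-concave density, with $\alpha\ge-\frac1{n+1}$. Then \eqref{eq:S} holds for every symmetric convex body.
\end{thm}

In Borell's terminology \cite{Bor} these are the even $(-1)$-concave measures. Unlike Theorem \ref{thm:main}, this result may not be optimal. The statement is false for $\alpha<-\frac1n$ (Example \ref{ex:false}), and we could not decide the range $-\frac1n\le\alpha<-\frac1{n+1}$.

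Section \ref{sec:crit} contains the proof of Theorem \ref{thm:crit}. In section \ref{sec:even}, which is independent of it, we deduce Theorem \ref{thm:even} from a weighted affine isoperimetric inequality. In section \ref{sec:poincare} we differentiate \eqref{eq:S} at the ball.

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

We will show that every maximizer of $\mu(A)\mu(A^\circ)$ is the ball. In the Gaussian case, the existence of maximizers, their rotational symmetry and their Euler--Lagrange equation go back to \cite{AFW}. We prove the versions we need in the first three parts. The new ingredient appears in the fourth.

\subsection*{1. Maximizers}
Replacing $A$ by $A^{\circ\circ}$, it is enough to consider closed convex sets containing $0$. Take a maximizing sequence of pairs $(K_j,K_j^\circ)$. By Blaschke's selection theorem and a diagonal argument, a subsequence converges locally to a pair $(K,L)$ with $L\subseteq K^\circ$. Since $\mu$ is finite and has a density, the measures converge as well, so $K$ is a maximizer.

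Every such maximizer $K$ contains $0$ in its interior. Otherwise it lies in a half-space bounded by a hyperplane through $0$, and replacing it by $\operatorname{conv}(K\cup\varepsilon B)$ adds at least $c\varepsilon^n$ to its measure. The polar becomes $K^\circ\cap\varepsilon^{-1}B$ and loses only $O(e^{-c/\varepsilon^2})$, so the product increases. The same argument applies to $K^\circ$, so $K$ is also bounded.

\subsection*{2. Symmetrization}
Fix a maximizer $K_0$ and a unit vector $e$. Form $K^*$ by replacing every nonempty section $K_0\cap r\Sn$ by the closed cap of the same measure centered at $-re$. Form $L^*$ from $K_0^\circ$ in the same way, with caps centered at $+re$.

For $|x|=r$ and $|y|=r'$ with $rr'>1$, the condition $\ip xy\le1$ says that the angle between $x$ and $y$ is at least $\arccos\frac1{rr'}$. By the spherical isoperimetric inequality, the distance between two subsets of $\Sn$ does not decrease when they are replaced by antipodal caps. Hence $L^*\subseteq(K^*)^\circ$, and $K=(K^*)^{\circ\circ}$ is again a maximizer, with $\mu(K)=\mu(K_0)$.

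It suffices to prove $K=B$. Indeed, $K_0$ is then a closed subset of $B$ of full measure, so $K_0=B$.

If a set is a union of caps centered on a ray, then on each sphere its support function is a nonincreasing function of the angle with that ray. Its polar is therefore a union of caps centered on the opposite ray. Using this twice, we see that $K$ is a union of caps centered on $\R_+(-e)$.

Almost every $x\in\partial K$ has a unique outer unit normal $N(x)$, and we write $y(x)=N(x)/\ip x{N(x)}\in\partial K^\circ$. Assume $x\notin\R e$, and let $\theta_x,\theta_y$ be the angles that $x$ and $y=y(x)$ make with $e$. By rotational symmetry $y$ lies in the closed half-plane bounded by $\R e$ which contains $x$. Rotating $x$ towards $-e$ keeps it in $K$, so $\sin(\theta_x-\theta_y)\ge0$. As $\ip xy>0$, we get $0\le\theta_x-\theta_y<\frac\pi2$. If $x$ and $y$ are not parallel, it follows that
\begin{equation}\label{eq:cone}
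e=\lambda y-\lambda'x\qquad\text{with }\lambda>0,\ \lambda'\ge0 .
\end{equation}

\subsection*{3. The first variation}
Write $f$ for the density of $\mu$. On $\partial K$ consider the measure
\[
d\nu_K=\frac1{\mu(K)}f(x)\ip x{N(x)}\,d\mathcal H^{n-1}(x),
\]
and define $\nu_{K^\circ}$ in the same way. In polar coordinates it is $f(\rho\theta)\rho^n\,d\theta/\mu(K)$, where $\rho=\rho_K(\theta)$ is the radial function. We claim that $x\mapsto y(x)$ pushes $\nu_K$ forward to $\nu_{K^\circ}$.

Let $\psi$ be continuous on $\Sn$, let $h_K$ be the support function of $K$, and put
\[
K_\varepsilon=\{x:\ \ip xu\le h_K(u)e^{\varepsilon\psi(u)}\text{ for all }u\in\Sn\}.
\]
Then $1/\rho_{K_\varepsilon}(\theta)=\max_u\ip\theta u e^{-\varepsilon\psi(u)}/h_K(u)$. For $\varepsilon=0$ and almost every $\theta$, the maximum is attained only at the normal. By dominated convergence,
\[
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\log\mu(K_\varepsilon)=\int\psi(N(x))\,d\nu_K(x).
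\]
On the other hand, $K_\varepsilon^\circ$ contains the star body with radial function $e^{-\varepsilon\psi}\rho_{K^\circ}$. The logarithm of its measure has derivative $-\int\psi(y/|y|)\,d\nu_{K^\circ}(y)$ at $\varepsilon=0$. By maximality the two derivatives add up to zero, which proves the claim.

\subsection*{6pt}\vspace{-2\baselineskip}
\subsection*{4. A substitute for rotations}
Define $b=\frac2{n-1}(v'\Psi-\Psi')$, so that assumption (2) reads $b\ge\Psi'$. Consider the locally Lipschitz vector field
\[
X(x)=\Psi(|x|^2)\,e-b(|x|^2)\left(|x|^2e-\ip xex\right).
\]
The field in parentheses is tangent to spheres and has divergence $-(n-1)\ip xe$. Therefore
\[
\operatorname{div}(fX)=f\cdot\left(2\Psi'+(n-1)b-2v'\Psi\right)\ip xe=0 .
\]

Next we check how $X$ interacts with polarity. Assume $\ip xy=1$ and write $s=|x|^2$, $t=|y|^2$, so that $st\ge1$. Then $\ip{X(x)}y-\ip{X(y)}x=\ip e\omega$, where
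\[
\omega=\left(\Psi(s)-sb(s)-b(t)\right)y-\left(\Psi(t)-tb(t)-b(s)\right)x .
\]
Using assumption (1), then $b\ge\Psi'$, and finally the convexity of $\Psi$, we get
\begin{align*}
\ip\omega x&=\Psi(s)-s\Psi(t)+(st-1)b(t)\\
&\ge s\left[\Psi(1/s)-\Psi(t)-(1/s-t)\Psi'(t)\right]\ge0 .
\end{align*}
By assumption (3) we have $\ip\omega x>0$ if $st>1$. Exchanging $x$ and $y$ shows that $\ip\omega y<0$ in this case. If $st=1$, then $x$, $y$ and $\omega$ are parallel and $\ip\omega x=0$, so $\omega=0$. Combining this with \eqref{eq:cone}, we see that for almost every $x\in\partial K$
\begin{equation}\label{eq:sign}
\ip{X(x)}{y(x)}-\ip{X(y(x))}x\le0,
\end{equation}
with equality only if $y(x)$ is parallel to $x$.

\subsection*{5. Conclusion}
We now argue in the spirit of the Kazdan--Warner identity \cite{KW}. Let $x(y)$ be the analogue of $y(x)$ for the body $K^\circ$. The divergence theorem on $K$ and on $K^\circ$ gives
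\[
\int\ip{X(x)}{y(x)}d\nu_K(x)=0,\qquad\int\ip{X(y)}{x(y)}d\nu_{K^\circ}(y)=0 .
\]
By part 3, for $\nu_K$-almost every $x$ the body $K^\circ$ has a unique normal at $y(x)$, and then $x(y(x))=x$. So the second identity says that $\int\ip{X(y(x))}xd\nu_K=0$, and the left hand side of \eqref{eq:sign} has integral zero.

It follows that the normal to $K$ is radial almost everywhere. The Lipschitz function $\rho_K$ then has zero gradient, so $K=rB$ for some $r$. Finally, $\mu(e^uB)$ is a multiple of $\int_{-\infty}^u\exp(nw-v(e^{2w}))\,dw$. The integrand is strictly log-concave because $tv'(t)$ is strictly increasing, and hence so is the integral. Thus $\mu(rB)\mu(r^{-1}B)<\mu(B)^2$ unless $r=1$, and the proof is complete.

\section{Even $\alpha$-concave measures}\label{sec:even}

It will be convenient to describe a pair $x,y\in\R^n$ by $z=\frac{x+y}2$ and $w=\frac{x-y}2$. On the space of points $Z=(z,w)$ we use the form
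\[
[Z,Z']=\ip z{z'}-\ip w{w'},
\]
so that $[Z,Z]=\ip xy$. A submanifold is \emph{spacelike} if this form restricts to a Riemannian metric on it, and $\vol$ denotes the resulting volume. This setting was used by Kuperberg \cite{Ku} for lower bounds on volume products, and by Kim, McCann and Warren \cite{KMW} for optimal transport. We adapt Kuperberg's terminology:

\begin{defn}
A \emph{neck} is the image of a smooth, odd, spacelike embedding of $\Sn$ into $\{[Z,Z]=1\}$, such that $[Z,Z']<1$ for any two of its distinct points.
\end{defn}

\begin{thm}\label{thm:neck}
Let $f:\R^n\to[0,\infty)$ be even, with closed convex level sets $\{f\ge c\}$. Then every neck $\Sigma$ satisfies
\[
\int_\Sigma f(z)\,d\vol\le\int_{\Sn}f .
\]
\end{thm}

For example, if $K$ is a smooth symmetric body with positive curvature, then the pairs $(x,y(x))$, $x\in\partial K$, form a neck whose volume is the centro-affine area of $K$. So Theorem \ref{thm:neck} extends the centro-affine isoperimetric inequality to even $\alpha$-concave weights of every order. Let us first see why it implies Theorem \ref{thm:even}.

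\begin{proof}[Proof of the reduction]
Let $u$ be smooth, even and uniformly convex on $\R^n$. The graph $y=\nabla u(x)$ is spacelike, with volume element $\sqrt{\det\nabla^2u}\,dx$. The function $q=\ip x{\nabla u(x)}$ has positive radial derivative and tends to infinity. Since $\nabla u$ is strictly monotone, the part of the graph where $q=\rho^2$ is $\rho$ times a neck.

The intrinsic gradient of $q$ is twice the tangential part of $Z$, and the normal spaces are negative definite. Hence
\begin{equation}\label{eq:grad}
|\nabla q|^2\ge4q .
\end{equation}
For a closed symmetric convex set $T$, the coarea formula for $\sqrt q$ and Theorem \ref{thm:neck} now give
\begin{equation}\label{eq:graph}
\int_{\{q\le r^2,\ z\in T\}}\sqrt{\det\nabla^2u}\,dx\le\int_0^r\rho^{n-1}\int_{\Sn}\mathbf 1_T(\rho\theta)\,d\theta\,d\rho=|rB\cap T| .
\end{equation}

We may assume that the density $f$ of $\mu$ is $\alpha$-concave with $\alpha=-\frac1{n+1}$, and we denote its convex base by $\varphi$. For $s>0$ define
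\[
C_s=s\cdot\{f\ge s^{n+1}\}=\Big\{x:\ s+\frac s{n+1}\varphi\Big(\frac xs\Big)\le1\Big\}.
\]
The function $s\varphi(x/s)$ is jointly convex, so $\frac12(C_s+C_t)\subseteq C_c$ for $c=\frac{s+t}2$. By Fubini's theorem, every Borel set $D$ satisfies
\[
\int_0^\infty|C_s\cap sD|\,ds=\frac{\mu(D)}{n+1}.
\]
By the one-dimensional Pr\'ekopa--Leindler inequality, it is therefore enough to prove that
\begin{equation}\label{eq:slices}
\sqrt{|C_s\cap sK|\,|C_t\cap tK^\circ|}\le|C_c\cap cB| .
\end{equation}

We may assume that both volumes on the left are positive. By the theorems of Brenier and McCann (see \cite[Theorems 2.12 and 4.8]{Vi}), there is a convex $u:\R^n\to\R$ whose gradient maps almost all of $C_s\cap sK$ into $C_t\cap tK^\circ$, with $\det\nabla^2u$ equal almost everywhere there to the ratio of the volumes. By uniqueness of the gradient we may take $u$ even. For these points we have $z\in C_c$ and $q\le st\le c^2$.

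Mollify $u$ radially at scale $\varepsilon$ and add $\varepsilon|x|^2$. The first two derivatives converge almost everywhere as $\varepsilon\to0$. Applying \eqref{eq:graph} with $r=c+\delta$ and $T=C_c+\delta B$, Fatou's lemma bounds the left hand side of \eqref{eq:slices} by $|rB\cap T|$. Now let $\delta\to0$.
\end{proof}

For the proof of Theorem \ref{thm:neck} we adapt the heat flow method of \cite{R26}, which in turn builds on Kim and Milman \cite{KM}. The diffusion, the fact that it preserves log-concavity and the minimal convex extension all come from \cite{R26}. We need a parameter outside the range treated there, and we have to move a submanifold instead of two sets, so we give all the details. Write $P(x)=I-x\otimes x$ and
\[
L_ah=\Tr(P\,\nabla^2h)-a\ip x{\nabla h}.
\]

\subsection*{1. Constant weight}
We use a theorem of Li \cite{Li}. Let $\Omega\subseteq\R^n$ be a smooth bounded domain, and suppose the graph of a smooth map $\partial\Omega\to\R^n$ is spacelike, with $|w-w'|<|z-z'|$ for distinct points. Then it bounds a unique smooth spacelike graph over $\overline\Omega$ with zero mean curvature.

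Let $\Sigma$ be a neck. The map $Z\mapsto z/|z|$ is injective on $\Sigma$, since two points with the same image satisfy $[Z,Z']\ge|z||z'|-|w||w'|\ge1$. It is also an immersion. Indeed, a tangent vector $(cz,\dot w)$ satisfies $c|z|^2=\ip w{\dot w}$, so $|\dot w|\ge|cz|$ and the vector vanishes. Hence $\Sigma$ is a graph over the boundary of a smooth, symmetric, star-shaped domain, and Li's theorem applies.

By uniqueness the resulting graph $\Gamma$ is odd, so it passes through $0$. Integrating along rays gives $|w|<|z|$ for $z\ne0$, so $q=[Z,Z]$ is positive on $\Gamma\setminus\{0\}$. Zero mean curvature gives $\Delta_\Gamma q=2n$, and in particular $q<1$ in the interior. Put $m(s)=\vol\{q\le s\}$. The estimate \eqref{eq:grad} holds on $\Gamma$ as well, so
\[
2n\,m(s)=\int_{\{q=s\}}|\nabla q|\ge4s\int_{\{q=s\}}\frac1{|\nabla q|}=4s\,m'(s).
\]
Thus $m(s)s^{-n/2}$ is nonincreasing, and it tends to $|B|$ as $s\to0$. We conclude that
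\[
\vol(\Sigma)\le\frac12\int_\Sigma|\nabla q|=n\,m(1)\le|\Sn| .
\]

\subsection*{2. Flattening the weight}
Let $h_0=e^{-V_0}$ be an even polynomial which is positive on $B$, with $\nabla^2V_0>0$ there. The operator $L_{n-1}$ multiplies a homogeneous polynomial of degree $k$ by $-k(k+n-2)$, up to terms of lower degree. So $\partial_th=L_{n-1}h$ has a solution $h_t$ consisting of even polynomials, and $h_t$ tends to a constant as $t\to\infty$. On the sphere $L_a=\Delta_{\Sn}+(n-1-a)\partial_r$, so this constant is the average of $h_0$ over $\Sn$.

The same formula shows that if $a\ge n-1$, then $L_ah\ge0$ at any minimum point of $h$ on the closed ball $B$. Hence $h_t$ stays positive on $B$, and $V=-\log h$ solves
\begin{equation}\label{eq:V}
\partial_tV=L_{n-1}V-\ip{P\nabla V}{\nabla V}.
\end{equation}
For a unit vector $e$, differentiating twice shows that $W=\partial_e^2V$ satisfies
\[
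\partial_tW=L_{n+3}W-2\ip{P\nabla V}{\nabla W}-2|\nabla^2V\,e|^2+(4\ip x{\nabla V}-2n)W+2(\partial_e\ip x{\nabla V})^2 .
\]
At a minimum of $W$ over $(x,e)\in B\times\Sn$ we have $P\nabla W=0$ and $\nabla^2V\,e=We$. So, on a bounded time interval, $\partial_tW>-CW$ at such a point as long as $W>0$. It follows that $e^{Ct}\min W$ cannot drop below its initial value, and $\nabla^2V_t>0$ on $B$ for all $t$.

\subsection*{3. Leaving the ball}
Points of a neck have $|z|\ge1$, so we must extend $V_t$. Write $\ell_x(z)=V_t(x)+\ip{\nabla V_t(x)}{z-x}$ and
\[
\overline V_t(z)=\max_{x\in B}\ell_x(z).
\]
This function is even and convex, and $\overline V_t\ge V_t(0)$. We need two lemmas, whose proofs are deferred to part 5.

\begin{lem}\label{lem:sub}
Assume $|z|\ge1$ and $\xi=\nabla\overline V_t(z)$ exists. Then $\partial_t\overline V_t(z)$ exists, and whenever $\sum_{i=1}^{n-1}v_i\otimes v_i\ge P(z)$ we have
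\[
\liminf_{r\to0}\sum_i\frac{\overline V_t(z+rv_i)+\overline V_t(z-rv_i)-2\overline V_t(z)}{r^2}\ge\partial_t\overline V_t(z)+\ip{P(z)\xi}\xi+(n-1)\ip z\xi .
\]
\end{lem}

\begin{lem}\label{lem:jump}
If $\omega=\nabla\overline V_t(z_1)-\nabla\overline V_t(z_2)$, then $\ip{P(z)\omega}\omega\ge0$ for some $z\in[z_1,z_2]$.
\end{lem}

Let $g$ be a random matrix with a smooth density, supported where $g^Tg\ge I$ and $\|g-I\|\le\varepsilon$. Put $U_t(z)=\mathbb E\,\overline V_t(gz)$. This function is even and convex. For $z\neq0$ it is smooth in $z$ and continuously differentiable in $t$. Fix $t_0$ and $R$. We claim that for $t\le t_0$, $1\le|z|\le R$ and $v_i$ as in Lemma \ref{lem:sub},
\begin{equation}\label{eq:U}
\sum_i\ip{\nabla^2U\,v_i}{v_i}\ge\partial_tU+\ip{P\nabla U}{\nabla U}+(n-1)\ip z{\nabla U}-C\varepsilon,
\end{equation}
where $C$ depends only on $h_0$, $t_0$ and $R$.

Indeed, $\sum gv_i\otimes gv_i\ge gP(z)g^T\ge P(gz)$, so Lemma \ref{lem:sub} applies at $gz$ almost surely. Second differences of a convex function are nonnegative, so we may average using Fatou's lemma. Only the quadratic term needs a comment. The vectors $\xi_g=\nabla\overline V_t(gz)$ are bounded, and $\nabla U=\mathbb E\xi_g+O(\varepsilon)$. If $g'$ is an independent copy of $g$, then Lemma \ref{lem:jump} gives
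\[
\mathbb E\ip{P(z)\xi_g}{\xi_g}-\ip{P(z)\mathbb E\xi_g}{\mathbb E\xi_g}=\tfrac12\mathbb E\ip{P(z)(\xi_g-\xi_{g'})}{\xi_g-\xi_{g'}}\ge-C\varepsilon .
\]
As $P(gz)=P(z)+O(\varepsilon)$, this proves \eqref{eq:U}.

\subsection*{4. Moving the neck}
Write $\xi=\nabla U_t(z)$, and let $\Sigma$ evolve by
\[
\dot Z=(\xi,0)-\ip z\xi Z .
\]
This flow is odd and preserves $\{[Z,Z]=1\}$. Since $\ip z\xi\ge0$, neither $|w|$ nor $|z|$ increases, so we may take $R=\max_\Sigma|z|$. For two trajectories $Z,Z'$, and for a tangent vector $Y$ with first component $v$, we have
\begin{align*}
\tfrac d{dt}(1-[Z,Z'])&=\ip{z-z'}{\xi-\xi'}-(\ip z\xi+\ip{z'}{\xi'})(1-[Z,Z']),\\
\tfrac d{dt}[Y,Y]&=2\ip{\nabla^2U\,v}v-2\ip z\xi[Y,Y].
\end{align*}
By convexity both quantities stay positive, so $\Sigma_t$ remains a neck.

Let $Y_i$ be an orthonormal basis of a tangent space to $\Sigma_t$, with first components $v_i$. Together with $Z$ it spans a positive definite $n$-plane, whose orthogonal complement is negative definite. Projecting a vector $(\omega,0)$ onto this plane gives $|\omega|^2\le\sum\ip\omega{v_i}^2+\ip\omega z^2$. In other words $\sum v_i\otimes v_i\ge P(z)$.

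The logarithmic derivative of $e^{-U}d\vol$ along the flow equals
\[
-\partial_tU-\ip{P\xi}\xi+\sum_i\ip{\nabla^2U\,v_i}{v_i}-(n-1)\ip z\xi,
\]
which is at least $-C\varepsilon$ by \eqref{eq:U}. Using $U_t\ge V_t(0)$ and part 1, we obtain
\[
\int_\Sigma e^{-U_0}d\vol\le e^{C\varepsilon t_0}\int_{\Sigma_{t_0}}e^{-U_{t_0}}d\vol\le e^{C\varepsilon t_0}h_{t_0}(0)\,|\Sn| .
\]
Letting $\varepsilon\to0$ and then $t_0\to\infty$ gives $\int_\Sigma e^{-\overline V_0}d\vol\le\int_{\Sn}h_0$.

Now let $V$ be any smooth even function on $\R^n$ with $\nabla^2V>0$, and approximate $e^{-V}$ in $C^2(B)$ by even polynomials. The extensions converge locally uniformly to $\overline V\le V$, so the theorem holds for $f=e^{-V}$. The indicator of a closed symmetric convex set is a bounded pointwise limit of such functions. Integrating over the level sets of $f$ finishes the proof of Theorem \ref{thm:neck}.

\subsection*{5. The two lemmas}
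\begin{proof}[Proof of Lemma \ref{lem:sub}]
Every maximizer $\theta$ of $x\mapsto\ell_x(z)$ satisfies $\nabla V(\theta)=\xi$. Hence it is unique, and $\partial_t\overline V(z)=\partial_t\ell_\theta(z)$. Put $H=\nabla^2V(\theta)$ and $d=z-\theta$. The gradient of $x\mapsto\ell_x(z)$ at $\theta$ is $Hd$. Since $H>0$ and $|z|\ge1$, we must have $|\theta|=1$ and $Hd=\lambda\theta$ with $\lambda\ge0$.

Let $H_0$ be the compression of $H$ to $\theta^\perp$. The spherical Laplacian of $x\mapsto\ell_x(z)$ at $\theta$ is
\[
\Delta\ell=\Tr(P(\theta)\,\partial_d\nabla^2V)-\Tr H_0-(n-1)\lambda .
\]
Adding \eqref{eq:V} at $\theta$ to its derivative in the direction $d$, we get
\begin{align*}
\partial_t\ell_\theta(z)+\ip{P(z)\xi}\xi+(n-1)\ip z\xi&=\Tr H_0+\Tr(P(\theta)\,\partial_d\nabla^2V)-(n+1)\lambda-\ip d\xi^2\\
&\le\Delta\ell+2\Tr H_0 .
\end{align*}

Let $\tau_i$ be an orthonormal basis of $\theta^\perp$, and let $\theta_i(r)$ be the great circle through $\theta$ with velocity $\tau_i$. From $\overline V(z+rv_i)\ge\ell_{\theta_i(r)}(z+rv_i)$ we see that the lower limit in the lemma is at least $\Delta\ell+2\sum\ip{H\tau_i}{v_i}$. It remains to choose the basis.

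Define $M:\theta^\perp\to\R^{n-1}$ by $M\tau=(\ip{H\tau}{v_i})_i$. As $\ip{H\tau}d=0$, we have
\[
|M\tau|^2\ge|H\tau|^2-\ip{H\tau}z^2=|H\tau|^2-\ip{H\tau}\theta^2=|H_0\tau|^2 .
\]
Write $M=O\sqrt{M^TM}$ with $O$ orthogonal, and let $\tau_i=O^Te_i$, where $e_i$ is the standard basis. Then $\sum\ip{H\tau_i}{v_i}=\Tr\sqrt{M^TM}\ge\Tr H_0$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Let $\theta_1,\theta_2\in B$ be the maximizers for $z_1,z_2$. The affine function $\ell_{\theta_1}-\ell_{\theta_2}$ has gradient $\omega$. It is nonnegative at $z_1$ and $\theta_1$, and nonpositive at $z_2$ and $\theta_2$. So it vanishes at some $z\in[z_1,z_2]$ and at some $x\in B$, and then $|\ip\omega z|=|\ip\omega x|\le|\omega|$.
\end{proof}

Although Theorem \ref{thm:neck} places no restriction on $\alpha$, Theorem \ref{thm:even} needs one.

\begin{example}\label{ex:false}
Let $\alpha<-\frac1n$, so that $\beta<n$, and put $\delta=\frac{n-\beta}{4n}$. The density $\max\{1,k(|x|-\delta)\}^{-\beta}$ is even and $\alpha$-concave. For large $k$ and $r\ge\frac12$ we have
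\[
\mu(rB)=\mu(B)+k^{-\beta}J(r),\qquad J(r)=|\Sn|\int_1^r\frac{t^n}{(t-\delta)^\beta}\,\frac{dt}t .
\]
The function $t^n(t-\delta)^{-\beta}$ is strictly increasing on $[\frac12,2]$, so $J(2)+J(\frac12)>0$. Since $\mu(B)\ge|\delta B|$, inequality \eqref{eq:S} fails for $A=2B$ once $k$ is large.
\end{example}

\section{Poincar\'e type inequalities}\label{sec:poincare}

In \cite{R13} a Poincar\'e inequality is obtained as the second variation of an Urysohn inequality. We end by doing the same with \eqref{eq:S}, which will explain the threshold in Theorem \ref{thm:main}.

\begin{prop}\label{prop:P}
Let $\mu$ have a smooth positive density $f$, and let $\psi$ be smooth on $\Sn$. Assume \eqref{eq:S} holds for the bodies with support function $e^{\varepsilon\psi}$, for all small $\varepsilon$. Then, with $m(\theta)=n+\ip\theta{\nabla\log f(\theta)}$,
\[
\int_{\Sn}m\psi^2f-\frac1{\mu(B)}\Big(\int_{\Sn}\psi f\Big)^2\le\frac12\int_{\Sn}|\nabla\psi|^2f .
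\]
\end{prop}

\begin{proof}
Call these bodies $K_\varepsilon$. Then $\log\rho_{K_\varepsilon^\circ}=-\varepsilon\psi$, and
\[
\log\rho_{K_\varepsilon}(\theta)=\min_u\left[\varepsilon\psi(u)-\log\ip\theta u\right]=\varepsilon\psi(\theta)-\frac{\varepsilon^2}2|\nabla\psi(\theta)|^2+O(\varepsilon^3).
\]
A star body with radial function $e^\chi$ has measure $\mu(B)+\int(\chi+\frac12m\chi^2)f+O(\|\chi\|_\infty^3)$. Therefore
\[
\mu(K_\varepsilon)\mu(K_\varepsilon^\circ)=\mu(B)^2+\varepsilon^2\Big[\mu(B)\int\Big(m\psi^2-\frac12|\nabla\psi|^2\Big)f-\Big(\int\psi f\Big)^2\Big]+O(\varepsilon^3),
\]
and the bracket must be nonpositive.
\end{proof}

By Theorem \ref{thm:even}, the proposition applies whenever $\psi$ is even and $f$ is even and $\alpha$-concave with $\alpha\ge-\frac1{n+1}$.

Finally, assume $\mu_{\alpha,\sigma}$ satisfies \eqref{eq:S} for all sets, so that we may take $\psi$ linear. On the sphere $f$ is constant and $m=n-(\sigma^2-\frac\alpha2)^{-1}$. Since $\int\psi=0$ and $\int|\nabla\psi|^2=(n-1)\int\psi^2$, the proposition gives $m\le\frac{n-1}2$. This is exactly the condition $\sigma^2\le\frac2{n+1}+\frac\alpha2$, which completes the proof of Theorem \ref{thm:main}.

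\end{document}
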